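\documentclass[oneside,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,float,fullpage,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{main-thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exmp}[thm]{Example}
\newtheorem*{connot}{Notation and Conventions}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\pc}{^{\wedge}_p}
\newcommand{\id}{\mathsf{id}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Aut}{\mathsf{Aut}}
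\DeclareMathOperator{\Tor}{\mathsf{Tor}}
\DeclareMathOperator{\Ob}{\mathsf{Ob}}

\begin{document}

\title{Realising finite categories by finite monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which finite categories have the homology type of a finite monoid. The classifying space of a finite connected category admits a homology isomorphism to that of a finite monoid if and only if, for each prime $p$, the endomorphisms of some object surject onto its first homology modulo $p$. We also solve the problem after $p$-completion, and up to homotopy equivalence when the fundamental group is a finite $p$-group. In particular, every simply connected finite category has the homotopy type of a finite monoid. This extends Ben-Bassat's solution of a conjecture of Fiedorowicz beyond finite complexes, while the conjectured extension to finite complexes with finite fundamental group fails. As an application, the classifying space of every saturated fusion system is the $p$-completed classifying space of a finite monoid.
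\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction and Main Results}

A homotopy type can be encoded by algebraic data of several kinds. Groups encode the aspherical spaces and, up to homology, all connected spaces \cite{kan_thurston}. Monoids encode all connected spaces up to homotopy \cite{mcduff}, so nothing is lost in passing from connected categories to categories with one object. This changes when the data are required to be finite. Finite categories model all finite complexes, and also many infinite-dimensional spaces, such as the classifying spaces of hyperbolic groups and of linking systems. The classifying space $BM$ of a finite monoid $M$, on the other hand, has finite fundamental group. In this paper we ask what else is lost: \textit{which finite categories can be replaced by a finite monoid?}

Earlier work on the homotopy types of finite monoids includes the following.
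\begin{itemize}[leftmargin=6mm]
\item In \cite[p.~323]{fiedorowicz} Fiedorowicz suggests that every simply connected finite complex is the classifying space of a finite monoid. A monoid with five elements realises $S^2$, see \cite{fiedorowicz2}.
\item In \cite{steinberg} the homology of completely simple semigroups is computed.
\item In \cite{sweeney} many small examples are determined, and the homotopy types of finite monoids are shown to be closed under suspension.
\item In \cite{martinian_steinberg} all finite wedges of simply connected Moore spaces of finitely generated groups are realised.
\item In \cite[Theorem C]{benbassat} Ben-Bassat proves Fiedorowicz's conjecture, and \cite[Conjecture 7.1]{benbassat} proposes that finiteness of the fundamental group is the only obstruction for a connected finite complex.
\end{itemize}
We treat arbitrary finite categories, with no bound on the dimension of the classifying space and no assumption on its fundamental group. The answer depends on whether the loops can be carried by a single object.

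\begin{main-thm}[Theorems \ref{homology theorem} and \ref{homotopy theorem}]
Let $\cP$ be a finite connected category and let $p$ be a prime. In each row of Table \ref{summary}, there is a finite monoid $M$ with the property on the left if and only if the criterion on the right holds. The last criterion is sufficient with no assumption on $\pi_1(B\cP)$.
\end{main-thm}

\begin{table}[H]
\caption{Criteria for realisation by a finite monoid}\label{summary}
\centering
\begin{tabular}{ll}
\hline Property & Criterion\\ \hline
$B\cP\pc\simeq BM\pc$ & some $\End(b)\to H_1(B\cP;\Fp)$ is onto\\
there is a homology isomorphism $B\cP\to BM$ & the criterion above holds at every prime\\
$B\cP\simeq BM$ (if $\pi_1(B\cP)$ is a finite $p$-group) & some $\End(b)\to\pi_1(B\cP,b)$ is onto\\ \hline
\end{tabular}
\end{table}

Thus finite monoids and finite categories have exactly the same simply connected homotopy types. For finite posets this is Ben-Bassat's theorem, on which our proof does not rely. The following table lists some further consequences. The last of them, which is a short deduction from Miller's theorem, shows that \cite[Conjecture 7.1]{benbassat} is false.

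\begin{table}[H]
\caption{Some spaces and their realisability}
\centering
\begin{tabular}{lll}
\hline Space & Realised by a finite monoid & Reference\\ \hline
$B\mathcal F$, for a saturated fusion system $\mathcal F$ & always, up to $p$-completion & Corollary \ref{fusion}\\
$B\mathrm{SL}_n(\Z)^+$, for $n\geq 3$ & always & Example \ref{plus}\\
$Y_{hG}$, for a finite $p$-group $G$ and $Y$ finite, $1$-connected & exactly when $Y^G\neq\emptyset$ & Corollary \ref{borel}\\
a connected finite complex & exactly when $1$-connected & Corollary \ref{finite complexes}\\ \hline
\end{tabular}
\end{table}

We do not obtain a necessary and sufficient criterion up to homotopy equivalence when the order of the fundamental group is not a prime power, see Remark \ref{sharpness}.

Our constructions use a categorical version of Rees matrix semigroups \cite{rees}, and their overall pattern is that of Quillen's plus construction. We first enlarge $\cP$ so that one object becomes a retract of all the others. Homologically this adds $2$-cells, which we then cancel by adding objects that behave as $3$-cells. The necessity of the criteria comes from the generalised Sullivan conjecture.

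\smallskip
\noindent\textbf{Structure of the paper.} Section~\ref{anchored} contains the preliminaries and introduces anchored categories, which have the homotopy types of finite monoids (Proposition~\ref{anchored to monoid}). In Section~\ref{rees} we define Rees extensions and use them to adjoin an anchor (Proposition~\ref{adjoin anchor}) and to kill classes in degree two (Proposition~\ref{kill}). The main theorems are proved in Section~\ref{realisation}. In Section~\ref{applications} we apply them to fusion systems and to group actions.

\begin{connot}
A category is finite if it has finitely many arrows. We write $\cC(c,d)$ for the set of arrows $c\to d$, compose from right to left, and regard monoids as categories with one object. The classifying space of $\cC$ is $B\cC$. A left (respectively, right) $\cC$-module is a covariant (respectively, contravariant) functor to abelian groups. We put $H_n(\cC;A)=\Tor_n^{\cC}(\Z,A)$, where $\Z$ is the constant right module. Given a functor $\varphi$ from $\cC$ to a group $\pi$, we view left $\pi$-modules $A$ as $\cC$-modules. Then $H_n(\cC;A)$ is the homology of $B\cC$ with local coefficients \cite[\S1]{quillen}, and the right $\pi$-module $H_n(\cC;\Z\pi)$ is the homology of the associated covering. If $\cC$ is connected, every homomorphism $\pi_1(B\cC)\to\pi$ is induced by a functor. Finally, $X\pc$ is the Bousfield--Kan $p$-completion of $X$, and $Y_{hG}$ and $Y^{hG}$ are the homotopy orbits and homotopy fixed points of a $G$-space $Y$.
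\end{connot}

\section{Anchored Categories}\label{anchored}

In this section we isolate a class of finite categories that can be traded for monoids. We begin with some standard tools.

\subsection{Classifying spaces}
By Quillen's Theorem A \cite[\S1]{quillen}, an inclusion $\cD\subseteq\cC$ induces a homotopy equivalence if the comma category $\cD/c$ is contractible for every object $c$ of $\cC$. This holds if $\cD$ is full and every $c$ is a retract of an object $d$ of $\cD$, since $\cD/c$ is then a retract of $\cD/d$. In particular, a finite category has the homotopy type of its idempotent completion, which is again finite.

The \textbf{cylinder} of a diagram of categories $\cP\leftarrow\cT\to\cQ$ is its Grothendieck construction. It contains the three categories as disjoint full subcategories, and all its other arrows go from $\cT$ to $\cP$ or to $\cQ$. It is finite if the three categories are. By \cite[Theorem 1.2]{thomason}, its classifying space is the homotopy pushout of $B\cP\leftarrow B\cT\to B\cQ$.

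Let $M$ be a finite monoid. An idempotent $e$ lies in the minimal ideal of $M$ if and only if $eMe$ is a group. Such idempotents exist, and we call $eMe$ a \textbf{base group} of $M$.

\begin{rem}\label{base group}
A homomorphism from $M$ to a group sends $e$ to $1$. Its image is therefore the image of the base group $eMe$, and in particular it is a subgroup. Since $M$ generates $\pi_1(BM)$, a base group surjects onto $\pi_1(BM)$. If $M=\End(b)$ for an object $b$ of a finite category, then $eMe$ is the automorphism group of the object $(b,e)$ of the idempotent completion.
\end{rem}

\subsection{Relative homology}
Both of our homology computations use the following lemma.

\begin{lem}\label{relative}
Let $\cD\subseteq\cC$ be a subcategory such that, for every object $c$ of $\cC$, the restriction of $\cC(c,-)$ to $\cD$ is a non-empty coproduct of representable functors. Let $T=\Z\otimes_{\cD}\Z\cC$ be the induced right $\cC$-module, so that $T(c)$ is freely generated by the summands of this coproduct. Let $T_0$ be the kernel of the augmentation $T\to\Z$. Then, for every left $\cC$-module $A$ and every $n$,
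\[
H_{n+1}(\cC,\cD;A)\cong\Tor_n^{\cC}(T_0,A).
\]
\end{lem}
\begin{proof}
Let $R_{\cD}$ and $R_{\cC}$ be the bar resolutions of the constant right modules. Each $\Z\cC(c,-)$ is projective over $\cD$, so $R_{\cD}\otimes_{\cD}\Z\cC$ is a projective resolution of $T$. Its natural map to $R_{\cC}$ lifts the epimorphism $T\to\Z$. The cone of this map is thus a bounded below complex of projectives whose only homology is $T_0$, in degree one. After tensoring with $A$, the map becomes the inclusion of the chains of $\cD$ in those of $\cC$.
\end{proof}

\subsection{Anchors}

\begin{defn}
A finite category $\cC$ is \textbf{anchored} at an object $z$ if $K=\End(z)$ is a group and the sets $\cC(z,c)$ and $\cC(c,z)$ are non-empty for all $c$. We call $K$ the \textbf{anchor group}.
\end{defn}

In an anchored category every composite $z\to c\to z$ is invertible. Hence every arrow $z\to c$ is a split monomorphism, every arrow $c\to z$ is a split epimorphism, and $K$ acts freely on $\cC(z,c)$ and on $\cC(c,z)$. We may choose \textbf{splittings} $i_c\colon z\to c$ and $r_c\colon c\to z$ with $r_ci_c=1$ and $i_z=r_z=1$. Since $r_dfi_c$ lies in $K$ for every $f\colon c\to d$, the map $K\to\pi_1(B\cC,z)$ is onto.

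\begin{prop}\label{anchored to monoid}
If $\cC$ is anchored with anchor group $K$, then $B\cC\simeq BM$ for a finite monoid $M$ with a base group isomorphic to $K$.
\end{prop}
\begin{proof}
Let $W$ be the presheaf obtained by gluing all the representable presheaves $\cC(-,c)$ along the monomorphisms $i_c\colon\cC(-,z)\to\cC(-,c)$. Let $\widehat{\cC}$ be the full subcategory of presheaves consisting of $\cC$ and $W$, and put $M=\End(W)$. This is a finite monoid.

The nerve of $\cC/W$ is obtained by gluing the contractible nerves of the categories $\cC/c$ along a common contractible subcomplex, the nerve of $\cC/z$. So it is contractible, and $B\cC\simeq B\widehat{\cC}$ by Theorem A. Moreover, $\cC(-,c)$ is a retract of $W$: the identity of $c$ and the arrows $i_cr_d$, for $d\neq c$, glue to a retraction. Thus $BM\simeq B\widehat{\cC}$. Finally, the idempotent $e$ of $M$ with image $\cC(-,z)$ satisfies $eMe\cong K$.
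\end{proof}

\section{Rees Extensions}\label{rees}

We now describe the construction by which we enlarge categories.

\begin{defn}
Let $\cD$ and $\cQ$ be categories. Consider functors $U\colon\cD^{\mathsf{op}}\times\cQ\to\mathsf{Set}$ and $H\colon\cQ^{\mathsf{op}}\times\cD\to\mathsf{Set}$, with pairings
\[
H(q,d')\times U(d,q)\longrightarrow\cD(d,d'),\qquad (h,u)\longmapsto hu,
\]
which are natural in $d$ and $d'$ and satisfy $(hf)u=h(fu)$ for arrows $f$ of $\cQ$. The \textbf{Rees extension} of these data has as objects those of $\cD$ and those of $\cQ$. It contains $\cD$ as a full subcategory. Its arrows $d\to q$, $q\to d$ and $q\to q'$ are, respectively, the elements of
\[
U(d,q),\qquad H(q,d),\qquad \cQ(q,q')\sqcup\big(U(-,q')\otimes_{\cD}H(q,-)\big).
\]
Arrows of $\cD$ and $\cQ$ compose with the others by functoriality, $h\circ u=hu$, $u\circ h=u\otimes h$, and
\[
(u\otimes h)u'=u(hu'),\qquad h'(u\otimes h)=(h'u)h,\qquad (u\otimes h)(u'\otimes h')=u(hu')\otimes h'.
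\]
\end{defn}

The conditions on the pairings make this composition well defined and associative.

\subsection{First example: adjoining an anchor}
We call an object $w$ a \textbf{sink} if every arrow with source $w$ is an automorphism of $w$. Consider the following hypothesis.
\begin{itemize}
\item[$(*)$] The category $\cP$ is finite and connected, $w$ is a sink, $K=\Aut(w)$ and $\Gamma=\pi_1(B\cP,w)$. The group $\pi=\Gamma/\Gamma_0$ is a quotient onto which $K$ maps, and every quotient map from $\Gamma$ to a group onto which $K$ maps factors through $\pi$.
\end{itemize}
For example, if $K\to\Gamma$ is onto, then we can take $\pi=\Gamma$.

\begin{prop}\label{adjoin anchor}
Assume $(*)$. There are a category $\cC\supseteq\cP$, anchored at an object $z$ with anchor group $K$, and an integer $r\geq0$ such that the following hold.
\begin{enumerate}
\item There is an arrow $u_w\colon z\to w$ with $ku_w=u_wk$ for all $k$ in $K$.
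\item The map $\Gamma\to\pi_1(B\cC,w)$ is onto with kernel $\Gamma_0$.
\item For every $\pi$-module $A$ we have $H_n(\cC,\cP;A)=0$ for $n\neq2$, and $H_2(\cC,\cP;A)\cong A^r$, naturally in $A$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\varphi\colon\cP\to\pi$ be a functor inducing the quotient map. For each arrow $f$ of $\cP$ choose $\lambda(f)$ in $K$ with $\varphi(\lambda(f))=\varphi(f)$. We do this so that $\lambda(k)=k$ for $k$ in $K$ and $\lambda$ sends identities to $1$.

Let $\cD$ be a copy of $K$, with object $z$, and let $\cQ=\cP$. Let $H(c,z)$ be the set of symbols $kh_ag$, where $k$ is in $K$ and $g\colon c\to a$ is an arrow of $\cP$. Let $U(z,c)$ be the set of symbols $fu_ak$, where $k$ is in $K$ and $f\colon a\to c$ is an arrow of $\cP$, subject to the identification $fu_wk=u_w(fk)$ when $a=w$. We omit identities from these symbols. Define
\[
(k'h_{a'}g)(fu_ak)=k'\lambda(gf)k.
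\]
This respects the identification, since $f$ and $g$ both lie in $K$ when $a=w$. Let $\cC$ be the Rees extension. It is anchored at $z$, and (i) holds by construction.

(ii) The functor $\varphi$ extends to $\cC$ with $\varphi(u_a)=\varphi(h_a)=1$. In the fundamental groupoid of $B\cC$, consider the subgroupoid generated by $\cP$ and $u_w$. It contains $\End(z)$ by (i). We have $h_au_a=1$, and $h_{a'}fu_a=\lambda(f)$ for $f\colon a\to a'$. As $\cP$ is connected, the subgroupoid therefore contains all $u_a$ and all $h_a$, so it is the whole groupoid. Hence $\pi_1(B\cC,w)$ is a quotient of $\Gamma$. The group $K$ maps onto it because $\cC$ is anchored, so it is a quotient of $\pi$ by $(*)$. Since $\varphi$ extends, it is $\pi$.

(iii) The restriction of $\cC(c,-)$ to $\cP$ is a coproduct of representable functors, generated by
\begin{itemize}
\item $\id_c$, if $c\neq z$;
\item $u_ah$, for $a\neq w$ and $h$ in $\cC(c,z)$;
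\item $u_wh$, for $h$ in a set of representatives of $K\backslash\cC(c,z)$.
\end{itemize}
Thus Lemma \ref{relative} applies. We write $[x]$ for the summand containing an arrow $x$. Let $E$ consist of $\id_w$ and the non-identity arrows of $\cP$ with source different from $w$. Consider the sequence
\begin{equation}\label{first resolution}
0\longrightarrow\bigoplus_{f\in E}\Z\cC(-,z)\longrightarrow\bigoplus_{a\in\Ob\cP}\Z\cC(-,a)\longrightarrow T_0\longrightarrow0.
\end{equation}
Here the generator $\beta_a$ of $\Z\cC(-,a)$ is sent to $[\id_a]-[u_wh_a]$. The generator indexed by $f\colon a\to a'$ is sent to $\beta_{a'}fu_a-\beta_au_a$ if $a\neq w$, and to $\beta_wu_w$ if $f=\id_w$. This is a complex, because $\beta_{a'}fu_a$ is sent to $[u_a]-[u_w]$.

Evaluate (\ref{first resolution}) at $c$. The middle term has a basis consisting of the $\beta_ag$, for $g\colon c\to a$ in $\cP$, and the $\beta_{a'}fu_ah$, for $h$ in $\cC(c,z)$ and $f\colon a\to a'$ in $E$ or an identity. So the first map is injective, and its cokernel is free on the $\beta_ag$ and the $\beta_au_ah$ with $a\neq w$. The images of these elements in $T_0(c)$ are
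\[
[\id_c]-[u_wh_ag]\qquad\text{and}\qquad[u_ah]-[u_wh].
\]
If $c\neq z$, the arrows $h_ag$ form a set of representatives of $K\backslash\cC(c,z)$. If $c=z$, the first family is empty and there is one orbit. In both cases these differences are the edges of a tree on the set of summands, so they form a basis of $T_0(c)$. Hence (\ref{first resolution}) is a projective resolution.

Tensoring it with $A$ gives a map $A^E\to A^{\Ob\cP}$. On the copy indexed by $f\colon a\to a'$ it is $x\mapsto\beta_{a'}\varphi(f)x-\beta_ax$ if $a\neq w$, and $x\mapsto\beta_wx$ if $f=\id_w$. Choose a spanning tree of the underlying graph of $\cP$. Its edges lie in $E$ because $w$ is a sink. The copies of $A$ indexed by these edges and by $\id_w$ map isomorphically onto $A^{\Ob\cP}$. This proves (iii), with $r=|E|-|\Ob\cP|$.
\end{proof}

\subsection{Squares}
In this subsection and the next, $\cC$ is any category anchored at $z$, with anchor group $K$. We fix a functor $\varphi\colon\cC\to\pi$ inducing an isomorphism on fundamental groups, and we write $N$ for the kernel of the surjection $K\to\pi$.

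Let $F=\Z\cC(z,-)\otimes_K\Z\pi=\Z[\cC(z,-)/N]$. There are exact sequences
\[
0\to F_0\to F\to\Z\pi\to0\qquad\text{and}\qquad0\to J\to\Z\cC(-,z)\to\Z\to0
\]
of left and of right modules, respectively, where $uN$ is sent to $\varphi(u)$. Since $F_0(z)=0$, the second sequence identifies $H_1(\cC;F_0)$ with $J\otimes_{\cC}F_0$, and it embeds $H_1(\cC;F)$ in $J\otimes_{\cC}F=J(z)\otimes_K\Z\pi$. Since the $K$-sets $\cC(z,c)$ are free, Shapiro's lemma gives $H_*(\cC;F)=H_*(K;\Z\pi)$. The first sequence therefore yields an exact sequence
\begin{equation}\label{omega}
H_2(K;\Z\pi)\longrightarrow H_2(\cC;\Z\pi)\xrightarrow{\ \omega\ }J\otimes_{\cC}F_0\xrightarrow{\ \delta\ }J(z)\otimes_K\Z\pi.
\end{equation}
Its first map is induced by the inclusion $K\subseteq\cC$. The sequence is natural for inclusions of anchored categories that preserve $z$, $K$ and $\varphi$.

\begin{defn}
A \textbf{square} is a quadruple $\sigma=(u,u',h,h')$ of arrows $u,u'\colon z\to c$ and $h,h'\colon c\to z$ with $hu=hu'=h'u=1$. Its \textbf{ratio} and its \textbf{class} are
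\[
n_\sigma=h'u'\in N\qquad\text{and}\qquad[\sigma]=(h-h')\otimes(uN-u'N)\in J\otimes_{\cC}F_0.
\]
\end{defn}

These elements lie in the stated groups because $\varphi(u)=\varphi(u')=\varphi(h)^{-1}=\varphi(h')^{-1}$.

\begin{lem}\label{squares}
For every $x$ in $H_2(\cC;\Z\pi)$ there are squares $\sigma_1,\dots,\sigma_m$, with $m\geq0$, such that
\[
\omega(x)=[\sigma_1]+\dots+[\sigma_m]\qquad\text{and}\qquad n_{\sigma_1}\cdots n_{\sigma_m}=1.
\]
\end{lem}
\begin{proof}
Let $G$ be the submonoid of $(J\otimes_{\cC}F_0)\times N$ generated by the pairs $([\sigma],n_\sigma)$. It is a subgroup, since $(u,u'n_\sigma^{-1},h',h)$ is a square with class $-[\sigma]$ and ratio $n_\sigma^{-1}$. We must show that $(\omega(x),1)$ lies in $G$.

$\bullet$ \textit{$G$ surjects onto the first factor.} This factor is generated by the elements $(h-h')\otimes(uN-u'N)$ with $\varphi(u)=\varphi(u')$. For $k$ in $K$ and $\xi$ in $F_0(c)$ we have $(kh-h)\otimes\xi=(k-1)\otimes h\xi=0$. We may thus multiply $h$ and $h'$ by elements of $K$ and assume that $hu=h'u=1$. Then $hu'$ lies in $N$, and replacing $u'$ by $u'(hu')^{-1}$ gives a square with the given class.

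$\bullet$ \textit{$G$ surjects onto $N$.} Let $N_0$ be the subgroup generated by all ratios. It is normal in $K$, since $(uk,u'k,k^{-1}h,k^{-1}h')$ is a square with ratio $k^{-1}n_\sigma k$. Choose splittings, and put $\psi(f)=r_dfi_c$ for $f\colon c\to d$. Given also $g\colon d\to e$, the quadruple
\[
\big(i_d,\ fi_c\psi(f)^{-1},\ r_d,\ \psi(g)^{-1}r_eg\big)
\]
is a square with ratio $\psi(g)^{-1}\psi(gf)\psi(f)^{-1}$. So $\psi$ defines a functor $\cC\to K/N_0$ extending the quotient map of $K$. This quotient map then factors through $\pi_1(B\cC)=K/N$, and hence $N_0=N$.

By the second point, the commutator subgroup of $G$ is $0\times[N,N]$. By the first, $G$ contains an element $(\omega(x),n)$. Now $J(z)$ is the augmentation ideal of $\Z K$, and $n\mapsto(n-1)\otimes1$ is a homomorphism $N\to J(z)\otimes_K\Z\pi$ with kernel $[N,N]$, see \cite[\S VI.6]{hilton_stammbach}. For every square,
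\[
\delta[\sigma]=(hu-h'u)\otimes1-(hu'-h'u')\otimes1=(n_\sigma-1)\otimes1.
\]
It follows that $(n-1)\otimes1=\delta\omega(x)=0$. Thus $n$ lies in $[N,N]$, and $(\omega(x),1)$ lies in $G$.
\end{proof}

\subsection{Second example: killing a class}

\begin{prop}\label{kill}
Let $x$ be an element of $H_2(\cC;\Z\pi)$ that is not in the image of $H_2(K;\Z\pi)$. There is a category $\cC'\supseteq\cC$, anchored at $z$ with anchor group $K$, such that the following hold.
\begin{enumerate}
\item The inclusion induces an isomorphism on fundamental groups.
\item For every $\pi$-module $A$ we have $H_n(\cC',\cC;A)=0$ for $n\neq3$, and $H_3(\cC',\cC;A)\cong A$.
\item The image of $x$ in $H_2(\cC';\Z\pi)$ comes from $H_2(K;\Z\pi)$.
\end{enumerate}
\end{prop}
\begin{proof}
Take squares $\sigma_j=(u_j,u_j',h_j,h_j')$ at objects $c_j$, with ratios $n_j$, as in Lemma \ref{squares}. If $u_j'$ lies in $u_jK$, then composing with $h_j$ gives $u_j'=u_j$. Such a square has zero class and trivial ratio, so we discard it. At least one square remains, as $\omega(x)\neq0$. We read indices modulo the number $m$ of remaining squares. Put $k_1=1$ and $k_{j+1}=k_jn_j$, which is consistent because $n_1\cdots n_m=1$.

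Let $L$ be the presheaf on $\cC$ with generators $t_j$ in $L(c_j)$ and relations $t_ju_j'=t_{j+1}u_{j+1}$. We have
\[
h_ju_j'=1=h_{j+1}u_{j+1}\qquad\text{and}\qquad k_jh_j'u_j'=k_{j+1}=k_{j+1}h'_{j+1}u_{j+1}.
\]
Hence there are maps $\eta,\eta'\colon L\to\cC(-,z)$ with $\eta t_j=h_j$ and $\eta't_j=k_jh_j'$. Let $\cD=\cC$, and let $\cQ$ consist of one object $v$ and its identity. Put $U(-,v)=L$ and $H(v,-)=\cC(z,-)\eta\sqcup\cC(z,-)\eta'$, with the pairing given by evaluation. The Rees extension $\cC'$ is anchored at $z$. Every non-identity arrow with source $v$ is uniquely of the form $g\eta$ or $g\eta'$, where $g$ is an arrow with source $z$.

(i) Since $\varphi(k_jh_j')=\varphi(h_j)$, the functor $\varphi$ extends to $\cC'$ with $\varphi(t_j)=\varphi(h_j)$ and $\varphi(\eta)=\varphi(\eta')=1$. This gives injectivity. The equations defining $\eta$ and $\eta'$ show that $\cC$ and $\eta$ generate the fundamental groupoid of $B\cC'$, which gives surjectivity.

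(ii) Lemma \ref{relative} applies, and $T_0$ has value $\Z$ at $v$ and vanishes elsewhere. We claim that
\begin{equation}\label{second resolution}
0\longrightarrow\bigoplus_j\Z\cC'(-,z)\longrightarrow\bigoplus_j\Z\cC'(-,c_j)\xrightarrow{\,(t_j)\,}\Z\cC'(-,v)\longrightarrow T_0\longrightarrow0
\end{equation}
is exact, where the first map sends $(j,f)$ to $(j,u_j'f)-(j+1,u_{j+1}f)$. Let $c$ be an object of $\cC$. An equality $u_jf=u_j'f'$, composed with any arrow $z\to c$, would give $u_jK=u_j'K$. Moreover, $u_j$ and $u_j'$ are monomorphisms. So the elements $(j,u_jf)$ and $(j,u_j'f)$, for all $j$ and all $f$ in $\cC(c,z)$, are pairwise distinct. The first map is therefore injective at $c$, and its cokernel is $\Z L(c)$ by the definition of $L$. At $v$, the sequence is the direct sum of two copies of its value at $z$ and the isomorphism $\Z\,\id_v\to T_0(v)$. This proves the claim.

Tensoring this resolution with $A$ gives a complex $A^m\to A^m\to A$. Since $\varphi(u_j)=\varphi(u_j')=\varphi(t_j)^{-1}$, it is isomorphic to the augmented cellular chain complex, with constant coefficients $A$, of a circle with $m$ edges. Its only homology is a copy of $A$ in the leftmost term, and (ii) follows.

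(iii) By naturality, $\omega$ sends the image of $x$ in $H_2(\cC';\Z\pi)$ to
\[
\sum_j(h_j-k_jh_j')\otimes(u_jN-u_j'N)=(\eta-\eta')\otimes\sum_j(t_ju_jN-t_ju_j'N).
\]
Here we used again that multiplying $h_j'$ by $k_j$ does not change the tensor. The last sum telescopes to zero, and we conclude by (\ref{omega}).
\end{proof}

\subsection{Combining the two extensions}

\begin{prop}\label{engine}
Assume $(*)$, and let $\Lambda$ be a subring of $\mathbb Q$.
\begin{enumerate}
\item If $\Gamma_0=1$, then $B\cP\simeq BM$ for a finite monoid $M$ with base group $K$.
\item If $(\Gamma_0/[\Gamma,\Gamma_0])\otimes\Lambda=0$, then there is a $\Lambda$-homology isomorphism $B\cP\to BM$ for a finite monoid $M$ with base group $K$.
\end{enumerate}
\end{prop}
\begin{proof}
In case (i) take $\Lambda=\Z$ and let $A$ be the ring $\Z\pi$. In case (ii) let $A$ be the ring $\Lambda$, with trivial action of $\pi$. Take $\cC$ and $r$ as in Proposition \ref{adjoin anchor}. Since $H_1(\cC;\Z\pi)=0$ and $H_1(\cP;\Z\pi)=\Gamma_0^{\mathsf{ab}}$, we have an exact sequence of right $\pi$-modules
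\[
H_2(\cC;\Z\pi)\longrightarrow H_2(\cC,\cP;\Z\pi)\longrightarrow\Gamma_0^{\mathsf{ab}}\longrightarrow0.
\]
The functor $-\otimes_\pi A$ annihilates the last term and turns the middle one into $H_2(\cC,\cP;A)\cong A^r$. After clearing denominators, which are units of $\Lambda$, we find $x_1,\dots,x_r$ in $H_2(\cC;\Z\pi)$ whose images form an $A$-basis of $H_2(\cC,\cP;A)$.

Apply Proposition \ref{kill} successively to the images of $x_1,\dots,x_r$, skipping any that already comes from $H_2(K;\Z\pi)$. We obtain an anchored category $\cC'$ in which all these images come from $H_2(K;\Z\pi)$. By Proposition \ref{adjoin anchor}(i), the inclusion of $B\End(z)$ is homotopic to a map into $B\cP$. Thus all the $x_j$ vanish in $H_2(\cC',\cP;A)$.

The groups $H_n(\cC',\cC;A)$ vanish for $n\neq3$, and $H_3(\cC',\cC;A)$ is an iterated extension of at most $r$ copies of $A$. Hence $H_n(\cC',\cP;A)=0$ for $n\neq2,3$, and the sequence of the triple reads
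\[
0\to H_3(\cC',\cP;A)\to H_3(\cC',\cC;A)\xrightarrow{\ \partial\ }H_2(\cC,\cP;A)\to H_2(\cC',\cP;A)\to0.
\]
By the previous paragraph $\partial$ is onto. It is a map of finitely generated free $\Lambda$-modules, and the rank of its source is at most that of its target. So it is an isomorphism, and $H_*(\cC',\cP;A)=0$.

In case (ii) this says that $B\cP\to B\cC'$ is a $\Lambda$-homology isomorphism. In case (i) the map induces isomorphisms on fundamental groups and on the homology of universal covers, so it is a homotopy equivalence. Proposition \ref{anchored to monoid} completes the proof.
\end{proof}

\section{Realisation by Finite Monoids}\label{realisation}

\subsection{An obstruction}
We use the following facts from \cite[I.5.5, II.5.1 and VII.5.1]{bousfield_kan}.
\begin{itemize}[leftmargin=6mm]
\item A mod $p$ homology isomorphism induces an equivalence of $p$-completions.
\item Completion at $p$ preserves a fibration of connected spaces with connected fibre, provided that the fundamental group of the base acts nilpotently on the mod $p$ homology of the fibre. This is automatic if that group is a finite $p$-group.
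\item A connected space $X$ with finite fundamental group is $p$-good. That is, $X\to X\pc$ is a mod $p$ homology isomorphism, and so $X\pc$ is $p$-complete.
\end{itemize}
Recall also that $BV$ is $p$-complete for a finite $p$-group $V$. Finally, we need the generalised Sullivan conjecture, proved in \cite{carlsson,dwyer_miller_neisendorfer,lannes}: for a finite $p$-group $S$ and a finite $S$-complex $Y$, the natural map $(Y^S)\pc\to(Y\pc)^{hS}$ is a weak equivalence.

\begin{lem}\label{obstruction}
Let $\cP$ be a finite connected category, let $S$ and $V$ be finite $p$-groups, and let $\varphi\colon\cP\to V$ be a functor. Suppose that there is a map $BS\to B\cP\pc$ whose composite with $B\cP\pc\to BV\pc\simeq BV$ is onto on fundamental groups. Then $\varphi(\End(b))=V$ for some object $b$.
\end{lem}
\begin{proof}
Each $V_c=\varphi(\End(c))$ is a subgroup of $V$. Let $Y$ be the join of three copies of each of the coset spaces $V_c\backslash V$. It is a simply connected finite $V$-complex.

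The $V$-covering of $B\cP$ is the classifying space of the category with objects $(c,g)$, for $g$ in $V$, and arrows $f\colon(c,g)\to(d,\varphi(f)g)$. Send $(c,g)$ to the vertex $V_cg$ in the first copy of $V_c\backslash V$. Two vertices of one simplex that lie over the same object $c$ are joined by an endomorphism of $c$, so they have the same image. The assignment therefore extends affinely to an equivariant map from the covering to $Y$. We obtain a map $B\cP\to(Y\pc)_{hV}$ over $BV$.

The target is $p$-complete by the facts above, so this map extends to $B\cP\pc$. The given map $BS\to BV$ therefore lifts to $(Y\pc)_{hV}$. In other words, $(Y\pc)^{hS}$ is non-empty, where $S$ acts through the surjection $S\to V$. By the generalised Sullivan conjecture, $Y^V=Y^S$ is non-empty. As $V$ preserves each factor of the join, it fixes a point of some $V_b\backslash V$. This means that $V_b=V$.
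\end{proof}

\subsection{Realisation up to homology}
For a set of primes $\Sigma$, we write $\Z_{(\Sigma)}$ for the subring of $\mathbb Q$ obtained by inverting the primes outside $\Sigma$. Taking for $\Sigma$ a single prime, or all primes, the next theorem gives the first two rows of Table \ref{summary}.

\begin{thm}\label{homology theorem}
Let $\cP$ be a finite connected category and let $\Sigma$ be a non-empty set of primes. The following are equivalent\textnormal{:}
\begin{enumerate}
\item there are a finite monoid $M$ and a $\Z_{(\Sigma)}$-homology isomorphism $B\cP\to BM$;
\item for every $p$ in $\Sigma$ there is a finite monoid $M_p$ with $B\cP\pc\simeq(BM_p)\pc$;
\item for every $p$ in $\Sigma$ there is an object $b_p$ such that $\End(b_p)\to H_1(B\cP;\Fp)$ is onto.
\end{enumerate}
\end{thm}
\begin{proof}
(i)$\Rightarrow$(ii): The given map is a mod $p$ homology isomorphism for each $p$ in $\Sigma$.

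(ii)$\Rightarrow$(iii): Let $V=H_1(B\cP;\Fp)$, and let $\varphi\colon\cP\to V$ induce the Hurewicz map. Then $B\cP\pc\to BV$ is onto on $H_1(-;\Fp)$. Let $S$ be a Sylow $p$-subgroup of a base group of $M_p$. By Remark \ref{base group}, the group $\pi_1(BM_p)$ is finite and $S$ surjects onto $H_1(BM_p;\Fp)$. As $BM_p$ is $p$-good, the composite
\[
BS\longrightarrow(BM_p)\pc\simeq B\cP\pc\longrightarrow BV
\]
is onto on $H_1(-;\Fp)$, hence on fundamental groups. Now apply Lemma \ref{obstruction}.

(iii)$\Rightarrow$(i): Since $\cP$ is finite, (iii) provides a finite subset $\Sigma_0\subseteq\Sigma$ with $H_1(B\cP;\Fp)=0$ for $p$ in $\Sigma\smallsetminus\Sigma_0$. Pass to the idempotent completion. By Remark \ref{base group} we may then assume that, for each $p$ in $\Sigma_0$, a $p$-subgroup $S_p$ of $\Aut(b_p)$ surjects onto $H_1(B\cP;\Fp)$. Put $K=\prod_{p\in\Sigma_0}S_p$.

We first bring these groups together at a sink. Joining the objects $b_p$ to a base object by zigzags gives a functor $\cZ\to\cP$, where $\cZ$ is the free category on a finite oriented tree with a marked vertex over each $b_p$. Let $\cT$ be the cylinder of $\cZ\leftarrow\Sigma_0\to\coprod_pS_p$, where $\Sigma_0$ is viewed as a discrete category. Then $B\cT\simeq\bigvee_pBS_p$. There are evident functors $\cT\to\cP$ and $\cT\to K$, the second being trivial on $\cZ$. It induces an integral homology isomorphism by the K\"unneth formula, as the groups $S_p$ have coprime orders. Let $\cP'$ be the cylinder of $\cP\leftarrow\cT\to K$. Then $B\cP\to B\cP'$ is an integral homology isomorphism, the object $w$ of $K$ is a sink, and $K$ surjects onto $H_1(B\cP';\Fp)$ for all $p$ in $\Sigma$.

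Let $\Gamma=\pi_1(B\cP',w)$. A subgroup of a finite nilpotent group is the whole group if it surjects onto every quotient of prime order. Hence the quotients of $\Gamma$ onto which $K$ maps are exactly its finite nilpotent $\Sigma$-quotients. These have order at most $|K|$, and their kernels are closed under finite intersections. So there is a largest one, $\pi=\Gamma/\Gamma_0$, and $\cP'$ satisfies $(*)$.

The subgroup $\Gamma_0$ has finite index in the finitely generated group $\Gamma$, so $\Gamma_0/[\Gamma,\Gamma_0]$ is a finitely generated abelian group. A quotient of it of order $p$, for $p$ in $\Sigma$, would give a central extension of $\pi$ that is a larger nilpotent $\Sigma$-quotient of $\Gamma$. Thus $\Gamma_0/[\Gamma,\Gamma_0]$ is finite of order prime to $\Sigma$. Proposition \ref{engine}(ii) now yields the required monoid, with base group $K$.
\end{proof}

\subsection{Realisation up to homotopy}

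\begin{thm}\label{homotopy theorem}
Let $\cP$ be a finite connected category. The following statements hold.
\begin{enumerate}
\item If $\End(b)\to\pi_1(B\cP,b)$ is onto for some object $b$, then $B\cP\simeq BM$ for a finite monoid $M$. In particular, this is so whenever $B\cP$ is simply connected.
\item If $\pi_1(B\cP)$ is a finite $p$-group, then the converse holds.
\end{enumerate}
\end{thm}
\begin{proof}
(i) By Remark \ref{base group} we may pass to the idempotent completion and assume that a subgroup $K$ of $\Aut(b)$ surjects onto $\pi_1(B\cP,b)$. The cylinder of $\cP\leftarrow K\xrightarrow{=}K$ has the homotopy type of $\cP$, and it satisfies $(*)$ with $\Gamma_0=1$. Apply Proposition \ref{engine}(i).

(ii) By Theorem \ref{homology theorem}, some $\End(b)$ surjects onto $H_1(B\cP;\Fp)$, which is the Frattini quotient of $\pi_1(B\cP,b)$. The image of $\End(b)$ in $\pi_1(B\cP,b)$ is a subgroup, so it is the whole group.
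\end{proof}

For finite complexes there is a complete answer, whatever the fundamental group.

\begin{cor}\label{finite complexes}
A connected finite complex $X$ has the homotopy type of a finite monoid if and only if it is simply connected.
\end{cor}
\begin{proof}
Sufficiency is \cite[Theorem C]{benbassat}, or Theorem \ref{homotopy theorem} applied to a finite poset modelling $X$. Conversely, let $X\simeq BM$ and let $K$ be a base group of $M$. The map $BK\to X$ is onto on fundamental groups by Remark \ref{base group}. By Miller's theorem \cite{miller}, every map from the classifying space of a finite group to a connected finite complex is null-homotopic. Hence $\pi_1(X)=1$.
\end{proof}

\section{Application to Fusion Systems and Group Actions}\label{applications}

\subsection{Fusion systems}
Let $\mathcal F$ be a saturated fusion system on a finite $p$-group $S$. By \cite{chermak} it has a centric linking system $\mathcal L$. This is a finite connected category with an inclusion $S\subseteq\Aut_{\mathcal L}(S)$, and the classifying space of $\mathcal F$ is $B\mathcal F=B\mathcal L\pc$. By \cite[Proposition 1.12]{broto_levi_oliver}, the space $B\mathcal L$ is $p$-good and $S\to\pi_1(B\mathcal F)$ is onto.

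\begin{cor}\label{fusion}
For every saturated fusion system $\mathcal F$ on a finite $p$-group $S$, there is a finite monoid $M$ with base group $S$ such that $B\mathcal F\simeq BM\pc$.
\end{cor}
\begin{proof}
The results just recalled show that $S$ surjects onto $H_1(B\mathcal L;\Fp)$. Apply Theorem \ref{homology theorem}, taking $\Sigma=\Sigma_0=\{p\}$ and $S_p=S$ in its proof.
\end{proof}

One cannot take $M$ to be a group in general. Indeed, $B\mathcal F$ determines $\mathcal F$ by \cite[Theorem 7.4]{broto_levi_oliver}, and the fusion systems of \cite{levi_oliver} do not come from finite groups.

\subsection{Group actions}
Let a group $G$ act simplicially on a simply connected simplicial complex $Y$, with finite stabilisers and finitely many orbits of simplices. Consider the category whose objects are representatives of these orbits, and whose arrows $\sigma\to\tau$ are the elements $g$ with $g\sigma\subseteq\tau$. It is finite, and by \cite[Theorem 1.2]{thomason} its classifying space is $Y_{hG}$. The fundamental group of this space is $G$, and the endomorphism monoids are the stabilisers. Theorems \ref{homology theorem} and \ref{homotopy theorem} thus give the following.

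\begin{cor}\label{borel}
For $G$ and $Y$ as above, the following statements hold.
\begin{enumerate}
\item There is a homology isomorphism from $Y_{hG}$ to the classifying space of a finite monoid if and only if, for every prime $p$, the stabiliser of some simplex surjects onto $H_1(G;\Fp)$.
\item If $Y^G\neq\emptyset$, then $Y_{hG}$ has the homotopy type of a finite monoid. The converse holds if $G$ is a finite $p$-group.
\end{enumerate}
\end{cor}

\begin{exmp}\label{plus}
Suppose that $Y$ is contractible and $G$ is perfect. We may take $\Sigma_0=\emptyset$ in the proof of Theorem \ref{homology theorem}, obtaining a homology isomorphism $BG\to BM$ with $BM$ simply connected. So the plus construction $BG^+$ is the classifying space of a finite monoid. This applies to perfect hyperbolic groups, acting on a Rips complex, and to $\mathrm{SL}_n(\Z)$ for $n\geq3$, acting on the well-rounded retract \cite{ash}.
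\end{exmp}

\begin{rem}\label{sharpness}
The hypothesis in Theorem \ref{homotopy theorem}(ii) cannot be dropped. The group $A_5$ acts simplicially on a disc $Y$ without fixed points \cite{floyd_richardson}. Then $Y_{hA_5}\simeq BA_5$, although no stabiliser surjects onto $A_5$. Nor does realisability up to homology, together with a finite fundamental group, imply realisability up to homotopy: the Poincar\'e homology sphere is a counterexample, by Theorem \ref{homology theorem} and Corollary \ref{finite complexes}. For a general finite connected category $\cP$, an equivalence $B\cP\simeq BM$ forces the existence of a finite group $K$ and a map $BK\to B\cP$ that is onto on fundamental groups. By Lemma \ref{obstruction} and Theorem \ref{homotopy theorem}, this condition is sufficient when $\pi_1(B\cP)$ is a finite $p$-group. We do not know whether it is always sufficient.
\end{rem}

\end{document}
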